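\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Squeezing functions at strongly pseudoconvex points]
{Squeezing functions at strongly pseudoconvex points of weakly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the squeezing function of a bounded pseudoconvex domain
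tends to 1 at every strongly pseudoconvex boundary point, provided the
boundary is Lipschitz, or just H\"older of every order less than 1.
No Stein neighborhood basis is required.
We show by an example that continuity of the boundary is not sufficient.
We also find the optimal rate of convergence in each smoothness class
from $C^2$ to $C^{3,1}$, which answers a question of Forn{\ae}ss and Wold.
The main tools are a regularity theorem for the $\db$-equation on
nonsmooth domains and an explicit formula for exposing boundary points.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The following biholomorphic invariant is due to Deng, Guan and Zhang
\cite{DGZ1}. We write $B^n$ for the unit ball of $\C^n$, and assume
$n\geq2$ throughout.

\begin{defn}
The \emph{squeezing function} of a bounded domain $D\subset\C^n$ is
$$s_D(z)=\sup\{r:\ rB^n\subset f(D)\text{ for a holomorphic embedding }
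f:D\to B^n,\ f(z)=0\}.$$
\end{defn}

A point $p\in\partial D$ is \emph{globally strongly convex} (g.s.c) if
$\partial D$ is $C^2$ and strongly convex near $p$ and the real tangent
hyperplane at $p$ has no other point in $\bar D$. The main theorem of
\cite{DGZ2} says that $s_D(z)\to1$ as $z$ tends to a g.s.c point, and
consequently at the boundary of any bounded $C^2$ strongly pseudoconvex
domain (see also \cite{KZ}). The second statement depends on the
exposing theorem of Diederich, Forn{\ae}ss and Wold \cite{DFW1}: if
$\bar D$ has a Stein neighborhood basis, then any strongly pseudoconvex
boundary point can be made g.s.c by a holomorphic embedding.

Rates of convergence were found by Forn{\ae}ss and Wold \cite{FW1} for
$C^3$ and $C^4$ boundaries. The strongest result known to us is that of
Nikolov and Trybu{\l}a \cite{NT}. Let $\delta_D$ be the distance to
$\partial D$. If $\bar D$ has a Stein neighborhood basis and $p$ is a
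strongly pseudoconvex point of class $C^{k,\alpha}$, with $k\in\{2,3\}$
and $0<\alpha\leq1$, then $1-s_D\leq C\delta_D^{(k-2+\alpha)/2}$ near $p$.

The assumption on $\bar D$ can fail even for pseudoconvex domains with
$C^\infty$ boundary, as the worm domains of \cite{DF} show. Our main
purpose is to remove it.

\begin{defn}
A bounded domain $\Omega\subset\C^n$ has \emph{continuous boundary} if
each boundary point has a neighborhood of the following form. In suitable
Euclidean coordinates $(x,y)\in\R^{2n-1}\times\R$, it is the product
$U\times I$ of a ball and an interval, and it meets $\Omega$ in
$\{y<\varphi(x)\}$, where $\varphi:U\to I$ is continuous. The boundary is
\emph{almost Lipschitz} if each $\varphi$ can be taken H\"older
continuous of every order less than 1.
\end{defn}

A \emph{modulus} is a continuous, concave, nondecreasing function
$\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. A function is of
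class $C^{k,\omega}$ if its derivatives of order $k$ have modulus of
continuity $O(\omega)$. At a strongly pseudoconvex point the boundary is
always assumed to be locally $C^2$, so it is locally $C^{2,\omega}$ for
some $\omega$.

\begin{thm}\label{thm:main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with almost
Lipschitz boundary, and let $p$ be a strongly pseudoconvex boundary
point. Let $D=\Omega$ or, more generally, let $D\subset\Omega$ be a
domain that coincides with $\Omega$ near $p$. Then
$$\lim_{z\to p}s_D(z)=1.$$
If $\partial\Omega$ is $C^{k,\omega}$ near $p$, with $k\in\{2,3\}$, then
there is $C>0$ such that
\begin{equation}\label{eq:main}
1-s_D(z)\leq C\,\delta_D(z)^{k/2-1}\,\omega\big(\sqrt{\delta_D(z)}\big)
\qquad\text{for $z\in D$ near $p$.}
\end{equation}
\end{thm}

As far as we know, the first assertion is new even when $\partial\Omega$
is $C^\infty$. The theorem of \cite{DGZ2} on g.s.c points is the case
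where $\Omega$ is the convex hull of $D$. Theorem \ref{thm:main} rests on
a refined form of the following exposing theorem.

\begin{thm}\label{thm:expose}
Let $\Omega$ and $p$ be as in Theorem \ref{thm:main}. There is a
continuous injective map $f:\bar\Omega\to\C^n$, holomorphic on $\Omega$
and equal near $p$ to the restriction of a $C^\infty$ diffeomorphism,
such that $f(p)$ is a g.s.c boundary point of $f(\Omega)$.
\end{thm}

Forn{\ae}ss and Wold asked for the optimal estimate of $s_D$ on strongly
pseudoconvex domains of class less than $C^4$ \cite[Problem 4.4]{FW2}.
It was known that the rate $\delta_D$, valid for $C^{3,1}$ boundaries,
cannot be improved \cite{DFW2,NV}. We show that \eqref{eq:main} is
optimal in every class.

\begin{thm}\label{thm:sharp}
For every $n\geq2$, every $k\in\{2,3\}$ and every modulus $\omega$, there
are a bounded convex strongly pseudoconvex domain $D\subset\C^n$ with
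$C^{k,\omega}$ boundary, a constant $c>0$, and points $z^j\in D$ tending
to a boundary point, such that
$$1-s_D(z^j)\geq c\,\delta_D(z^j)^{k/2-1}\,
\omega\big(\sqrt{\delta_D(z^j)}\big).$$
\end{thm}

One may hope that pseudoconvexity alone suffices in Theorem
\ref{thm:main}. This is false, even if the boundary is continuous.

\begin{thm}\label{thm:example}
For every $n\geq2$ there is a bounded pseudoconvex domain $D\subset\C^n$
with continuous boundary which has a real analytic strongly pseudoconvex
boundary point $p$ with $\lim_{z\to p}s_D(z)=0$.
\end{thm}

We do not settle the intermediate case of boundaries that are H\"older of
one fixed order.

We solve the $\db$-equation in \S\ref{sec:dbar} and use the solution in
\S\ref{sec:trans} to expose boundary points. Theorem \ref{thm:main} is
proved in \S\ref{sec:estimate}, and Theorems \ref{thm:sharp} and
\ref{thm:example} in \S\ref{sec:sharp}. In \S\ref{sec:appl} we obtain a
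first order expansion of $s_D$ along the normal and, with a recent
theorem of Qin \cite{Qin}, a characterization of strongly pseudoconvex
points. Two open questions are stated in \S\ref{sec:further}.

\section{The $\db$-equation on almost Lipschitz domains}\label{sec:dbar}

In this section $\Omega$ is a bounded pseudoconvex domain with almost
Lipschitz boundary and $K=\bar\Omega$. We prove the following.

\begin{thm}\label{thm:dbar}
If $\beta$ is a smooth $\db$-closed $(0,1)$-form on a neighborhood of
$K$, then there is $u\in C^\infty(\C^n)$ with $\db u=\beta$ on $\Omega$.
\end{thm}

For $C^\infty$ boundaries this is part of Kohn's global regularity theory
\cite{Kohn}. Like Dufresnoy \cite{Du}, we derive smoothness from $L^2$
estimates on shrinking neighborhoods of $K$. Our neighborhoods are not
pseudoconvex, so we solve the equation on them only approximately, by a
quantitative form of Grauert's bumping method \cite{Gr}.

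Let $K_\eps$ be the open $\eps$-neighborhood of $K$, and fix $R$ with
$K_1\subset RB^n$. We write $\|\cdot\|$ for the $L^2$ norm over the domain
of definition. We use H\"ormander's theorem \cite[Theorem 2.2.3]{Ho}: if
$V\subset RB^n$ is open and pseudoconvex, $\phi$ is plurisubharmonic on
$V$, and $\beta$ is a $\db$-closed $(0,1)$-form in $L^2(V,e^{-\phi})$,
then $\db v=\beta$ has a solution with
\begin{equation}\label{eq:H}
\int_V|v|^2e^{-\phi}\leq C_R\int_V|\beta|^2e^{-\phi}.
\end{equation}

\begin{lem}\label{lem:local}
There is $r>0$ with the following property. Let $\lambda>1$, and let
$\eps>0$ be small enough, depending on $\lambda$. Then for every convex
open set $Q$ of diameter at most $r$ there is a pseudoconvex open set $V$
with $Q\cap K_{\eps^\lambda}\subset V\subset Q\cap K_\eps$.
\end{lem}

\begin{proof}
Cover $\partial\Omega$ by finitely many graph neighborhoods. Choose $r$
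so that every ball of radius $3r$ centered on $\partial\Omega$ lies in
one of them, and let $\eps<\min\{r,1\}$. If $Q$ has distance at least $r$
from $\partial\Omega$, take $V=Q\cap\Omega$.

Otherwise the $r$-neighborhood of $Q$ lies in a graph neighborhood. Let
$e$ be the unit vector in its $y$-direction and put
$V=Q\cap(\Omega+\frac\eps2e)$. This set is pseudoconvex and lies in
$K_\eps$. Fix $\alpha<1$ with $\alpha\lambda>1$. For
$(x,y)\in Q\cap K_{\eps^\lambda}$ and small $\eps$ we have
$y-\varphi(x)\leq\eps^\lambda+C_\alpha\eps^{\alpha\lambda}<\eps/2$, so
$(x,y)\in V$.
\end{proof}

In the next proposition it is essential that $A$ does not depend on
$\lambda$.

\begin{prop}\label{prop:approx}
There is $A>0$ with the following property. Let $\lambda>1$, and let
$\eps>0$ be small enough, depending on $\lambda$. For every $\db$-closed
$(0,1)$-form $\beta\in L^2(K_\eps)$ and every $\eta\in(0,\frac12]$ there
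is $u\in L^2(K_{\eps^\lambda})$ with
$$\|\beta-\db u\|_{L^2(K_{\eps^\lambda})}\leq\eta\|\beta\|,\qquad
\|u\|\leq\eta^{-A}\|\beta\|.$$
\end{prop}

\begin{proof}
\emph{Step 1.} We construct convex open sets
$\emptyset=P_0\subset\dots\subset P_N=RB^n$ and real affine functions
$\ell_1,\dots,\ell_N$ such that $P_{m-1}=P_m\cap\{\ell_m<0\}$ and
$Q_m:=P_m\cap\{\ell_m>-4\}$ has diameter at most $r$.

Take $d>0$ with $R/d\in\mathbb N$ and $24Rd\leq r^2$. For
$\rho\in\{d,2d,\dots,R\}$ and a unit vector $e$, let
$\ell(z)=\frac4d(\re\langle z,e\rangle-\rho+2d)$. On
$\rho B^n\cap\{\ell>-4\}$ we have $|z-\rho e|^2<6\rho d\leq r^2/4$. By
compactness, finitely many of the half-spaces $\{\ell>0\}$ cover the shell
$\{\rho-d\leq|z|\leq\rho\}$. Remove their closures from $RB^n$ one at a
time, first for $\rho=R$, then for $\rho=R-d$, and so on. The resulting
sets, in reverse order, are the $P_m$.

\medskip
\emph{Step 2.} Assume $\|\beta\|=1$ and put $\eps_m=\eps^{\lambda^{m/N}}$.
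We find by induction $u_m\in L^2(P_m\cap K_{\eps_m})$ with
\begin{equation}\label{eq:ind}
\|\beta-\db u_m\|\leq C_m\eta,\qquad\|u_m\|\leq\eta^{-A_m}.
\end{equation}
All constants in this step are independent of $\lambda,\eps,\eta,\beta$.
For $m=0$ there is nothing to prove. Let $u=u_{m-1}$ be given, and write
$\ell=\ell_m$. By Lemma \ref{lem:local} there is a pseudoconvex $V$ with
$$Q_m\cap K_{\eps_m}\subset V\subset Q_m\cap K_{\eps_{m-1}}.$$
The set $V^-=V\cap\{\ell<0\}$ is pseudoconvex, and $u$ is defined on it.
By \eqref{eq:H} with $\phi=0$, we can solve $\db a=\beta$ on $V$ and
$\db b=\beta-\db u$ on $V^-$ with $\|a\|\leq C$ and $\|b\|\leq C\eta$.
Then $h=u+b-a$ is holomorphic on $V^-$ and $\|h\|\leq C\eta^{-A_{m-1}}$.

Fix a smooth $\chi:\R\to[0,1]$ equal to 1 on $(-\infty,-1]$ and to 0 on
$[-\frac12,\infty)$. By \eqref{eq:H} with $\phi=2t\ell$, $t>0$, there is
$w$ on $V$ with
$$\db w=\db\big(\chi(\ell)h\big),\qquad
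\int_V|w|^2e^{-2t\ell}\leq Ce^{2t}\|h\|^2.$$
Hence $\|w\|_{L^2(V\cap\{\ell<-2\})}\leq Ce^{-t}\|h\|$ and
$\|w\|\leq Ce^{Ct}\|h\|$. Choose $t$ with $e^{-t}=\eta^{A_{m-1}+1}$, and
put $v=a+\chi(\ell)h-w$. Then $\db v=\beta$ on $V$, and $\|v\|$ is bounded
by a fixed power of $1/\eta$. On $V\cap\{\ell<-2\}$ the difference
$v-u=b-w$ has norm at most $C\eta$.

The function $u_m=\chi(\ell+2)u+(1-\chi(\ell+2))v$ is well defined on
$P_m\cap K_{\eps_m}$, and
$$\beta-\db u_m=\chi(\ell+2)(\beta-\db u)+(v-u)\,\db\big(\chi(\ell+2)\big).$$
This gives \eqref{eq:ind}. The proposition is the case $m=N$, with $\eta$
replaced by $\eta/\max\{C_N,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dbar}]
Put $\mu=1+\frac1{2A}$ and fix $\lambda\in(1,\mu)$. Let
$$\eps_j=\eps_0^{\lambda^j},\qquad E_j=E_0^{\mu^j},\qquad E_0=2^{-2A},$$
with $\eps_0$ small. After multiplying $\beta$ by a cutoff function and a
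constant, we get a smooth form $\beta_0$ with compact support in $RB^n$,
closed on $K_{\eps_0}$, with $\|\beta_0\|\leq E_0$. Apply Proposition
\ref{prop:approx} repeatedly, with $\eta=E_j^{1/(2A)}$ at the $j$-th
stage. We obtain functions $u_j$ and closed forms
$\beta_{j+1}=\beta_j-\db u_j$ on $K_{\eps_{j+1}}$ with
$$\|\beta_{j+1}\|\leq E_{j+1},\qquad\|u_j\|\leq E_j^{1/2}.$$
Thus $\sum u_j$ converges in $L^2(\Omega)$ to a solution of
$\db u=\beta_0$. It remains to extend this solution smoothly.

Extend each $\beta_j$ by zero. Let $\mathcal E$ be the fundamental
solution of the Laplacian, and put
$T(\sum b_l\,d\bar z_l)=4\sum(\partial\mathcal E/\partial z_l)*b_l$. The
operator $T$ is bounded on $L^2(RB^n)$, and $T\beta_0$ is smooth. The
function
$$h_j=u_j-T(\beta_j-\beta_{j+1})$$
is harmonic on $K_{\eps_{j+1}}$ and has norm at most $CE_j^{1/2}$. Take
cutoff functions $\theta_j$ equal to 1 on $K$ and supported in
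$K_{\eps_{j+1}/2}$, with $\|\theta_j\|_{C^m}\leq C_m\eps_{j+1}^{-m}$.
Interior estimates for harmonic functions give
$$\|\theta_jh_j\|_{C^m}\leq C_m\,\eps_{j+1}^{-n-m}E_j^{1/2}.$$
Since $\lambda<\mu$, these bounds are summable in $j$ for each $m$. So
$u=T\beta_0+\sum\theta_jh_j$ belongs to $C^\infty(\C^n)$. On $\Omega$ the
terms containing $T$ telescope, and $u=\sum u_j$.
\end{proof}

\section{Global transformations}\label{sec:trans}

Write $z=(z_1,z')$, $z_1=x+iy$ and $e_1=(1,0,\dots,0)$. To expose a point
we pull it out along an arc, an idea of Forstneri\v c and Wold \cite{FoW}
that is also used in \cite{DFW1}. Those papers glue maps by a nonlinear
splitting lemma on Stein neighborhoods. We replace the gluing by formula
\eqref{eq:F} below, which needs only one linear $\db$-equation.

\begin{prop}\label{prop:expose}
Let $\Omega\subset\C^n$ be a bounded domain with $0\in\partial\Omega$, and
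let $K=\bar\Omega$. Assume that
\begin{enumerate}
\item[(a)] the conclusion of Theorem \ref{thm:dbar} holds for $\Omega$;
\item[(b)] $\C^n\setminus K$ is connected;
\item[(c)] $\re z_1\geq c|z|^2$ for $z\in K$ near $0$, where $c>0$.
\end{enumerate}
Then there is a continuous injective map $f:K\to\C^n$, holomorphic on
$\Omega$, such that $f_1\neq0$ on $K\setminus\{0\}$ and
$f(z)=z+z_1^2E(z)$ for $z\in K$ near $0$, with $E$ smooth in a
neighborhood of $0$.
\end{prop}

\begin{proof}
\emph{Step 1. A function with a pole at $0$.}
Let $\chi\geq0$ be a cutoff function, equal to 1 near $0$ and supported in
the neighborhood given by (c). The form $z_1^{-1}\db\chi$ is smooth and
closed near $K$. By (a) there is $H\in C^\infty(\C^n)$ such that
$$G=\chi/z_1+H$$
is holomorphic on $\Omega$. Adding a constant to $H$, we may assume that
$\re G>0$ on $K\setminus\{0\}$. We put $G(0)=\infty$. Note that $G$ is
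smooth on a neighborhood of $K\setminus\{0\}$, hence Lipschitz on compact
subsets of $K\setminus\{0\}$.

\medskip
\emph{Step 2. An analytic disc outside $K$.}
There is a polynomial map $\gamma:\C\to\C^n$ such that
\begin{enumerate}
\item[(i)] $\gamma(t)=-te_1+O(t^3)$ at $0$, and $\gamma'(1)=-e_1$;
\item[(ii)] on $[0,1]$, $\gamma$ is injective and $\gamma_1'\neq0$;
\item[(iii)] $\gamma(t)\notin K$ for $t\in[0,1]\setminus\{0\}$;
\item[(iv)] $\gamma_1(1)\neq\gamma_1(t)$ for $t\in[0,1]\setminus\{1\}$,
and $\gamma_1(1)\neq z_1$ for $z\in K$.
\end{enumerate}
Indeed, by (b) and (c) a smooth path can start as $-te_1$, continue
outside $K$ into $\{\re z_1<\min_K\re z_1\}$, and then run in the direction
$-e_1$ until $\re\gamma_1$ is smaller than all its earlier values. Since
$n\geq2$, a generic small perturbation away from the endpoints gives (ii).
Now approximate the path in $C^1[0,1]$ by a polynomial with the same
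2-jets at $0$ and $1$.

Let $S\subset\C$ be the rectangle $(0,1)\times(-d,d)$ with its corners
rounded off smoothly and symmetrically. For small $d$, (ii)--(iv) hold
with $\bar S$ in place of $[0,1]$. For (iii) near $t=0$ this follows from
(c), since $\re\gamma_1(t)\leq C|t|^3$ on $\bar S$. The rest follows by
compactness and the local injectivity of $\gamma_1$.

Let $\HH$ be the right half-plane and $\bar\HH$ its closure in the Riemann
sphere. Let $\sigma:\HH\to S$ be a conformal map that commutes with
conjugation and has $\sigma(0)=0$, $\sigma(\infty)=1$. As $\partial S$ is
smooth, $\sigma$ is a diffeomorphism of $\bar\HH$ onto $\bar S$. By
reflection in the vertical sides, $\sigma$ is holomorphic at $0$ and at
$\infty$, and it is odd near $0$. After a dilation of $\HH$ we have
$\sigma'(0)=1$. The map $\Gamma=\gamma\circ\sigma$ is injective on
$\bar\HH$, its component $\Gamma_1$ is an immersion there, and for some
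$a>0$
\begin{equation}\label{eq:Gamma}
\Gamma(\zeta)=-\zeta e_1+O(\zeta^3)\ \text{ at }0,\qquad
\Gamma(\zeta)=\gamma(1)+\frac a\zeta e_1+O(\zeta^{-2})\ \text{ at }\infty.
\end{equation}
For $\eps>0$ we define
\begin{equation}\label{eq:F}
F_\eps(z)=z+\Gamma(\eps G(z)),\qquad z\in K.
\end{equation}
This map is continuous on $K$ and holomorphic on $\Omega$.

\medskip
\emph{Step 3. $F_\eps$ is injective for small $\eps$.}
Otherwise, along a sequence $\eps\to0$, there are points $z\neq w$ in $K$
with
\begin{equation}\label{eq:double}
z-w=\Gamma(\xi)-\Gamma(\zeta),\qquad\zeta=\eps G(z),\quad\xi=\eps G(w).
\end{equation}
We may assume that $z,w$ converge in $K$ and $\zeta,\xi$ converge in
$\bar\HH$. If neither $z$ nor $w$ tends to $0$, then \eqref{eq:double}
gives $|z-w|\leq C\eps|z-w|$, which is impossible. If $z\to0$ and
$w\to w_*\neq0$, then $\xi\to0$ and $w_*=\lim\Gamma(\zeta)$, contrary to
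$\gamma(\bar S)\cap K=\{0\}$. By symmetry, both $z$ and $w$ tend to $0$.

Since $\Gamma$ is injective, $\zeta$ and $\xi$ have a common limit
$\zeta_*$. Since $\Gamma_1$ is an immersion at $\zeta_*$,
\eqref{eq:double} gives $|z-w|\leq C|z_1-w_1|$. In particular
$z_1\neq w_1$ and $H(z)-H(w)=O(|z_1-w_1|)$.

Suppose $\zeta_*\neq0$. Then $1/\zeta$ is a coordinate near $\zeta_*$.
Using $1/G=z_1/(1+z_1H)$, we get
$$|z_1-w_1|\geq c'\Big|\frac1\zeta-\frac1\xi\Big|
=\frac{c'+o(1)}{\eps}\,|z_1-w_1|$$
with $c'>0$, a contradiction.

Suppose $\zeta_*=0$. Then $z_1w_1\neq0$, and
\begin{align*}
z_1-w_1&=(\zeta-\xi)\big(1+O(|\zeta|^2+|\xi|^2)\big),\\
\zeta-\xi&=-\eps\,\frac{z_1-w_1}{z_1w_1}\big(1+O(|z_1w_1|)\big).
\end{align*}
Hence $z_1w_1\sim-\eps$. Therefore $|\zeta|\sim\eps/|z_1|\sim|w_1|$, and
likewise $|\xi|\sim|z_1|$. Inserting this in the same two equations, we
find
$$z_1w_1=-\eps\big(1+O(|z_1|^2+|w_1|^2)\big).$$
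But (c) implies $|\arg z_1|\leq\frac\pi2-c|z_1|$, and the same for $w_1$.
So $|\arg(z_1w_1)|\leq\pi-c(|z_1|+|w_1|)$, which contradicts the last
formula.

\medskip
\emph{Step 4. For small $\eps$, the first component of $F_\eps$ omits
$\gamma_1(1)$ on $K\setminus\{0\}$.}
Otherwise $z_1+\Gamma_1(\zeta)=\gamma_1(1)$ along a sequence $\eps\to0$,
where $z\in K\setminus\{0\}$ converges and $\zeta=\eps G(z)$. If
$z\not\to0$, then $\zeta\to0$ and $z_1\to\gamma_1(1)$, contrary to (iv).
If $z\to0$, then $\zeta\to\infty$ by (iv), and \eqref{eq:Gamma} gives
$z_1+(a+o(1))z_1/\eps=0$. This is impossible because $z_1\neq0$.

Fix a small $\eps$. Near $0$ we have
$F_\eps(z)-\gamma(1)=z+(a/\eps)z_1e_1+z_1^2\tilde E(z)$ with $\tilde E$
smooth. Dividing the first component of $F_\eps-\gamma(1)$ by $1+a/\eps$
gives $f$.
\end{proof}

We combine this with a standard local normal form. Let $k\in\{2,3\}$. A
domain with $C^k$ boundary near $0$ is called \emph{$k$-normalized} if
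near $0$ it is given by
$$x>\varphi(z',y),\qquad
\varphi(z',y)=|z'|^2+o\big((|z'|+|y|^{1/2})^k\big).$$
If $z'$ has weight 1 and $y$ has weight 2, this says that the Taylor terms
of $\varphi$ of weight at most $k$ add up to $|z'|^2$. The property is
preserved by smooth local diffeomorphisms of the form
$z+O(|z_1|^2+|z|^4)$.

\begin{lem}\label{lem:normal}
Let $p$ be a strongly pseudoconvex boundary point of class $C^k$ of a
domain $D$, and let $\nu_q$ be the inner unit normal at $q$. For
$q\in\partial D$ near $p$ there is a polynomial map $N_q$, biholomorphic
near $q$, which sends the germ of $D$ at $q$ to a $k$-normalized germ and
satisfies $N_q(q+t\nu_q)=te_1$ for all real $t$. The degree of $N_q$ is
bounded, and its coefficients are continuous in $q$. If $p=0$ and $D$ is
$k$-normalized, we can take $N_0=\mathrm{id}$.
\end{lem}

\begin{proof}
First apply the affine map sending $q$ to $0$, $\nu_q$ to $e_1$, and a
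continuously chosen Levi-orthonormal basis of the complex tangent space to
the other standard basis vectors. The part of $\varphi$ of weight at most
2 is now $|z'|^2+\re P_2(z')$, with $P_2$ a holomorphic quadratic form.
The map $(z_1-P_2(z'),z')$ removes $P_2$. This settles the case $k=2$.

For $k=3$, the part of weight 3 is $y\re L(z')$, with $L$ complex linear,
plus a real cubic form in $z'$. The map $(z_1+iz_1L(z'),z')$ removes
$y\re L$ and changes the cubic form. The new cubic form can be written as
$\re P_3(z')+2\re\langle Q(z'),z'\rangle$, with $P_3$ and $Q$ holomorphic
and homogeneous of degrees 3 and 2. It is removed by
$(z_1-P_3(z'),z'+Q(z'))$.

The three nonlinear maps fix the $z_1$-axis pointwise and depend
continuously on the $k$-jet of $\partial D$ at $q$. Each is the identity
if the terms it removes are absent.
\end{proof}

\begin{thm}\label{thm:normal}
Let $\Omega$ and $p$ be as in Theorem \ref{thm:main}, with $\partial\Omega$
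of class $C^k$ near $p$, $k\in\{2,3\}$. There is a continuous injective
map $g:\bar\Omega\to\C^n$, holomorphic on $\Omega$ and equal near $p$ to
the restriction of a $C^\infty$ diffeomorphism, such that $g(p)=0$ and
$g(\Omega)$ is $k$-normalized. On $\bar\Omega\setminus\{p\}$ the component
$g_1$ has no zeros and $\re(1/g_1)$ is bounded below.
\end{thm}

\begin{proof}
The complement of $\bar\Omega$ is connected. Indeed, if it had a bounded
component $W$, the graph neighborhoods would show that $\Omega\cup\bar W$
is a domain. By Hartogs' theorem all holomorphic functions on $\Omega$
would extend to it, contrary to pseudoconvexity.

Follow $N_p$ by $(z_1-Mz_1^2,z')$. This keeps the normalization and adds
$My^2$ to the quadratic part of $\varphi$, which becomes positive definite
for large $M$. For $n\geq2$, every finite jet of a local biholomorphism is
the jet of an automorphism of $\C^n$ \cite{AL,Fo}. Let $\Psi$ be an
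automorphism with the same 3-jet at $p$ as our composition. Then
$\Psi(\Omega)$ is $k$-normalized and satisfies (c). It also satisfies (a)
and (b), which hold for $\Omega$ and are invariant under automorphisms of
$\C^n$.

Let $f$ be given by Proposition \ref{prop:expose} for $\Psi(\Omega)$, and
put $g=f\circ\Psi$. The lower bound holds because $1/f_1=1/z_1+O(1)$ and
$\re z_1\geq0$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expose}]
Take $g$ as above with $k=2$, and let $f=g/(1+Mg_1)$ with $M$ large. Then
$f_1=(M+1/g_1)^{-1}$ has positive real part on $\bar\Omega\setminus\{p\}$.
The projective map $z/(1+Mz_1)$ adds $My^2$ to the quadratic part of
$\varphi$, so $f(\Omega)$ is strongly convex at $0$, with tangent
hyperplane $\{\re z_1=0\}$.
\end{proof}

\section{Boundary estimates for squeezing functions}\label{sec:estimate}

After exposing the point we compare the domain with a ball by scaling, as
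in \cite{DGZ2,KZ,FW1}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove \eqref{eq:main}. The map $g$ of Theorem
\ref{thm:normal} preserves the squeezing function and the class
$C^{k,\omega}$, and it changes boundary distances near $p$ by bounded
factors. Also $\omega(Ct)\leq C\omega(t)$ for $C\geq1$. So we may assume
that $p=0$, that $D$ is $k$-normalized, and that
$$\bar D\cap\{z_1=0\}=\{0\}.$$

A point of $D$ near $0$ has the form $q+\delta\nu_q$, where
$q\in\partial D$ is near $0$ and $\delta$ is its boundary distance. The
maps $N_q$ of Lemma \ref{lem:normal} tend to the identity as $q\to0$. So
for $q$ near $0$ they are injective on a fixed ball containing $\bar D$.
Put $D_q=N_q(D)$. We must estimate $s_{D_q}(\delta e_1)$ uniformly in $q$.

Let $h(z)=\re z_1-|z'|^2$. We claim that, for $q$ near $0$ and $\delta$
small,
\begin{align}
|h(z)|&\leq C|z_1|^{k/2}\omega(|z_1|^{1/2})
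&&\text{on }\partial D_q,\label{eq:h}\\
|z_1+\delta|&\geq c\,(|z_1|+\delta)&&\text{on }\bar D_q,\label{eq:pole}
\end{align}
with constants independent of $q$ and $\delta$. In a fixed neighborhood
$U$ of $0$ we have $D_q=\{x>\varphi_q(z',y)\}$, and the $\varphi_q$ are
bounded in $C^{k,\omega}$. Put $\tau=(|z_1|+|z'|^2)^{1/2}$. Since $D_q$ is
$k$-normalized and $\tau\leq C\omega(\tau)$, Taylor's formula gives
$$\big|\varphi_q(z',y)-|z'|^2\big|\leq C\tau^k\omega(\tau)\leq\tau^2/4$$
on $U$, if $U$ is small. Hence $|z'|^2\leq2|z_1|$ and
$\re z_1\geq-|z_1|/4$ on $\bar D_q\cap U$. This proves the claim in $U$.
On $\bar D_q\setminus U$ the function $h$ is bounded and $|z_1|$ is bounded
away from $0$, uniformly for $q$ near $0$. So the claim holds there too.

By \eqref{eq:pole} the Cayley transform
$$\Phi(z)=\Big(\frac{\delta-z_1}{\delta+z_1},\
\frac{2\sqrt\delta\,z'}{\delta+z_1}\Big)$$
is holomorphic and injective near $\bar D_q$. It satisfies
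$\Phi(\delta e_1)=0$ and $1-|\Phi|^2=4\delta h/|\delta+z_1|^2$. With
$r=|z_1|^{1/2}$, we get on $\partial D_q$
$$\big|1-|\Phi|^2\big|\leq C\,\frac{\delta\,r^k\omega(r)}{(\delta+r^2)^2}
\leq C\delta^{k/2-1}\omega(\sqrt\delta)=:\eta.$$
The second inequality is clear for $r\leq\sqrt\delta$. For
$r\geq\sqrt\delta$ it holds because $r^{k-3}\cdot\omega(r)/r$ is
nonincreasing.

Thus $\Phi(D_q)$ is a bounded domain containing $0$ whose boundary lies in
the shell $1-\eta\leq|w|^2\leq1+\eta$. It follows that
$\sqrt{1-\eta}\,B^n\subset\Phi(D_q)\subset\sqrt{1+\eta}\,B^n$, and so
$s_{D_q}(\delta e_1)\geq1-\eta$.
\end{proof}

\begin{rem}
The global hypotheses on $\Omega$ were used only to verify (a) and (b) of
Proposition \ref{prop:expose}. These also hold when $\bar\Omega$ has a
Stein neighborhood basis, so \eqref{eq:main} is valid in the setting of
\cite{NT} as well.
\end{rem}

\section{Sharpness of the main theorem}\label{sec:sharp}

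\subsection{The rate of convergence}

We perturb the Siegel domain at a sequence of scales. At each scale the
Schwarz lemma detects the perturbation through the parallelogram law.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1. The domain.}
Fix a smooth $\chi:\R\to[0,1]$, $\chi\not\equiv0$, with support in
$(2,3)$. Put
$$\delta_j=16^{-j},\qquad
\eta_j=\delta_j^{k/2-1}\omega(\sqrt{\delta_j}),\qquad
\psi(s)=\sum_{j\geq j_0}\eta_j\delta_j\,\chi(s/\delta_j).$$
The summands of $\psi(|z'|^2)$ have disjoint supports, and the $j$-th one
has $C^k$ norm $O(\omega(\sqrt{\delta_j}))$. Over a distance $t$, its
derivatives of order $k$ vary by at most
$C\omega(\sqrt{\delta_j})\min\{1,t/\sqrt{\delta_j}\}\leq C\omega(t)$. Hence
$P(z')=|z'|^2-\psi(|z'|^2)$ is of class $C^{k,\omega}$. For large $j_0$,
$P$ is strongly convex and $\psi(s)\leq s/12$ for $s\geq0$.

Let $\Theta$ be smooth on $\R$, with $\Theta=0$ on $(-\infty,1]$ and
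$\Theta''>0$ on $(1,\infty)$. Then
$$D=\{P(z')+\Theta(|z_1|^2)-\re z_1<0\}$$
is bounded and convex, with $C^{k,\omega}$ boundary. The Levi form of the
defining function degenerates only in the direction $e_1$, and only where
$|z_1|\leq1$. There $e_1$ is not tangent to $\partial D$. So $D$ is
strongly pseudoconvex.

\medskip
\emph{Step 2. Two discs.}
Let $a=3/5$ and $b=4/5$. The Poisson kernel
$\Pi(\theta)=b^2/|1-ae^{i\theta}|^2$ has range $[\frac14,4]$. Put
$$m_0=\frac1{2\pi}\int_0^{2\pi}\chi(\Pi)\,d\theta>0,\qquad
m_1=\frac1{2\pi}\int_0^{2\pi}\chi(\Pi)\cos\theta\,d\theta\leq m_0.$$
Fix a large $j$ and write $\delta=\delta_j$, $\eta=\eta_j$. Let $g$ be
holomorphic on the unit disc $\Delta$, with $g(0)$ real and
$\re g=\delta(\Pi-\eta\chi(\Pi))$ on $\partial\Delta$. Then
$|g|\leq C\delta<1$ and
$$t:=g(0)=\delta(1-\eta m_0),\qquad g'(0)=2\delta(a-\eta m_1).$$
Since $\psi(\delta\Pi)=\eta\delta\chi(\Pi)$, the discs
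$$\zeta\mapsto\Big(g(\zeta),\
\pm\frac{b\sqrt\delta\,\zeta}{1-a\zeta},\ 0,\dots,0\Big)$$
have boundary in $\partial D$. Their center $z^j:=te_1$ lies in $D$, so by
the maximum principle they map $\Delta$ into $D$.

Let $f:D\to B^n$ be a holomorphic embedding with $f(z^j)=0$ and
$rB^n\subset f(D)$, and let $L=df(z^j)$. Apply the Schwarz lemma to the
composition of $f$ with each disc and add the two inequalities. With $e_2$
the second basis vector, we get
\begin{equation}\label{eq:par}
g'(0)^2|Le_1|^2+b^2\delta\,|Le_2|^2\leq1.
\end{equation}

\medskip
\emph{Step 3. Two functions.}
On the support of $\psi$ we have $s\geq2t$ or $s\leq t/2$. Hence
$\psi(s)\leq s/12\leq(\sqrt s-\sqrt t)^2$ there. It follows that
$|t+z_1|>t+P(z')\geq2\sqrt t\,|z'|$ on $D$. Also $\re z_1>0$ on $D$. So
$$\frac{t-z_1}{t+z_1}\qquad\text{and}\qquad\frac{2\sqrt t\,z_2}{t+z_1}$$
map $D$ into $\Delta$ and vanish at $z^j$. Composing them with $f^{-1}$ on
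$rB^n$, we get $|Le_1|\geq r/(2t)$ and $|Le_2|\geq r/\sqrt t$ from the
Schwarz lemma. Now \eqref{eq:par} yields
$$\frac1{r^2}\geq\frac{(a-\eta m_1)^2}{(1-\eta m_0)^2}
+\frac{b^2}{1-\eta m_0}
=1+\big((1+a^2)m_0-2am_1\big)\eta+O(\eta^2).$$
The coefficient of $\eta$ is at least $(1-a)^2m_0>0$. Therefore
$1-s_D(z^j)\geq c\eta_j$ for large $j$. Since $0\in\partial D$, we have
$\delta_D(z^j)\leq\delta_j$, and the theorem follows.
\end{proof}

\subsection{The regularity of the boundary}

We start from the worm domain of Diederich and Forn{\ae}ss \cite{DF} and
add shorter and shorter spikes to it. The use of thin spikes to force the
extension of bounded holomorphic functions goes back to Sibony \cite{Si}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
In this proof the coordinates are $(z,w)\in\C^{n-1}\times\C^*$, and
$\tau=\log|w|^2$. For a continuous function $V$ on $\C^*$ put
$$W_V=\{|z-e^{i\tau}e_1|^2-1+V(w)<0\}.$$
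Multiplied by a local branch of $e^{2\arg w}$, the defining function
becomes
\begin{equation}\label{eq:worm}
|zw^{-i}|^2-2\re(z_1w^{-2i})+V(w)e^{2\arg w}.
\end{equation}
So a bounded $W_V$ with closure in $\{w\neq0\}$ is pseudoconvex if
$Ve^{2\arg w}$ is locally subharmonic.

Fix a smooth convex $\phi\geq0$ on $\R$ with zero set $[0,2\pi]$. In the
coordinate $\log w$, the Laplacian of $\phi(\tau)e^{2\arg w}$ is
$4(\phi''+\phi)e^{2\arg w}$. This is nonnegative, and positive where
$\phi>0$. The choice $V=\phi(\tau)$ gives the smooth worm domain $W$. Its
fiber over each point of the circle $C_\tau=\{\log|w|^2=\tau\}$ is the
ball $B_\tau$ with center $e^{i\tau}e_1$ and radius $\sqrt{1-\phi(\tau)}$.

Let $p=(e_1,e^{\pi/6})\in\partial W$. In the coordinates $Z=zw^{-i}$,
$\zeta=w^{-i}$ near $p$, the function \eqref{eq:worm} is
$|Z|^2-2\re(Z_1\zeta)$. As $Z_1\neq0$ at $p$, this point is real analytic
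and strongly pseudoconvex.

\medskip
\emph{Step 1. Functions that extend past $p$.}
Let $X$ be the set of holomorphic functions $F$ on $W$ with $|F|\leq1$.
Under locally uniform convergence it is a compact metric space. For
$F\in X$ and $l\in\mathbb Z$ put
$$F_l^\tau(z)=\frac1{2\pi i}\int_{C_\tau}F(z,w)\,w^{-l-1}\,dw,
\qquad z\in B_\tau.$$
By Cauchy's theorem, $F_l^\tau(z)$ is constant on every $\tau$-interval on
which $z\in B_\tau$. Note that $B_0=B_{2\pi}$, and consider the closed set
$$Y=\{F\in X:\ F_l^0=F_l^{2\pi}\text{ for all }l\}.$$
For $F\in Y$ we have $|F_l^0|\leq\min\{1,e^{-\pi l}\}$. Hence
$\sum_lF_l^0(z)w^l$ converges on the neighborhood
$B_0\times\{1<|w|<e^\pi\}$ of $p$, with local bounds independent of $F$.
If $(z,w)\in W$ is near $p$, then $z\in B_\tau$ for
$0\leq\tau\leq\log|w|^2$, so the sum equals $F(z,w)$. Consequently
\begin{equation}\label{eq:dF}
|dF|\leq C\quad\text{on $W$ near $p$, uniformly for }F\in Y.
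\end{equation}

\medskip
\emph{Step 2. The positions of the spikes.}
Let $j\geq j_0$ with $j_0$ large, and put $\tau_j=2\pi+1/j$. Let $B_j'$ be
the ball with center $e^{i\tau_j}e_1$ and radius $\sqrt{1+1/j}$. It
contains $B_{\tau_j}$ and the origin. For $a\in C_{\tau_j}$, let $X_a$ be
the set of $F\in X$ for which $F(\cdot,a)$ extends holomorphically to
$B_j'$ with modulus at most 1. This set is closed by Montel's theorem. We
claim that
\begin{equation}\label{eq:XY}
\bigcap_{a\in C_{\tau_j}}X_a\subset Y.
\end{equation}

Let $F$ lie in the intersection. Its extensions are jointly continuous on
$B_j'\times C_{\tau_j}$, by Montel's theorem and the identity theorem. So
$F_l^{\tau_j}$ extends to a holomorphic function $\tilde F_l$ on $B_j'$.
Near $e_1$ we have $F_l^{\tau_j}=F_l^{2\pi}$. Hence
$\tilde F_l=F_l^{2\pi}$ on the convex set $B_j'\cap B_{2\pi}$.

Let $U\subset B_j'$ be a ball centered at $0$. Suppose that
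$\tilde F_l=F_l^\tau$ on $U\cap B_\tau$ for some $\tau\in[0,2\pi]$, and let
$\tau'\in[0,2\pi]$ satisfy $|\tau'-\tau|\leq1$. For small $t>0$, a
neighborhood of $te^{i\tau}e_1$ lies in $U$ and in all $B_{\tau''}$ with
$\tau''$ between $\tau$ and $\tau'$. Hence $\tilde F_l=F_l^{\tau'}$ on
$U\cap B_{\tau'}$. Going from $2\pi$ to $0$ in finitely many such moves, we
find $F_l^0=F_l^{2\pi}$ on $U\cap B_0$, and so on $B_0$. This proves
\eqref{eq:XY}.

By compactness of $X$, there is a \emph{finite} set
$A_j\subset C_{\tau_j}$ such that $\bigcap_{a\in A_j}X_a$ lies in the
$\frac1j$-neighborhood of $Y$.

\medskip
\emph{Step 3. The domain.}
Choose discs $\Delta_a$ of radius less than 1 with disjoint closures,
centered at the points $a\in A_j$, $j\geq j_0$. Take them so small that
$2\pi<\tau<2\pi+2/j$ and $e^{-2\arg(w/a)}\leq2$ on $\bar\Delta_a$. Since
$j_0$ is large, $\phi<\frac12$ on all these discs. On $\Delta_a$ the
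function $v=\phi(\tau)e^{2\arg(w/a)}$ is positive and strictly subharmonic.
Take a cutoff function $\chi_a\geq0$ with compact support in $\Delta_a$,
equal to 1 near $a$. For small $\mu_a>0$,
$$v_a=\max\{v+\mu_a\chi_a\log|w-a|,\ -1/j\}$$
is continuous and subharmonic, and equals $v$ near $\partial\Delta_a$.

Put $V=v_ae^{-2\arg(w/a)}$ on each $\Delta_a$, and $V=\phi(\tau)$
elsewhere. For $a\in A_j$ we have $V(a)=-1/j$, and
$-2/j\leq V\leq\phi(\tau)$ on $\Delta_a$. The size of the modification thus
tends to 0 as $j\to\infty$, so $V$ is a uniform limit of functions with
finitely many modifications. Therefore $V$ is continuous and
$Ve^{2\arg w}$ is locally subharmonic.

It follows that $D=W_V$ is a bounded pseudoconvex domain. It contains $W$
and coincides with $W$ near $p$. Its boundary is continuous: where $V<1$,
the defining equation can be solved for one real coordinate of $z$, and
near the other boundary points $D$ coincides with $W$.

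\medskip
\emph{Step 4. The squeezing function.}
Let $F$ be holomorphic on $D$ with $|F|\leq1$. The fiber of $D$ over
$a\in A_j$ is $B_j'$, so $F|_W\in X_a$ for all $a\in A_j$ and all $j$. By
Step 2, $F|_W\in Y$. Hence $F$ satisfies \eqref{eq:dF}.

Suppose that $s_D(p_m)>r>0$ for a sequence $p_m\to p$. Take embeddings
$f_m:D\to B^n$ with $f_m(p_m)=0$ and $rB^n\subset f_m(D)$. A subsequence of
the inverses $g_m:rB^n\to D$ converges to a holomorphic map into $\bar D$
that sends $0$ to $p$. This map is constant, because $p$ has a local peak
function. So $dg_m(0)\to0$ along the subsequence. But
$df_m(p_m)\,dg_m(0)$ is the identity, and $df_m(p_m)$ is bounded by
\eqref{eq:dF}. This contradiction shows that $s_D\to0$ at $p$.
\end{proof}

\section{Applications}\label{sec:appl}

In this section $D\subset\C^n$ is a bounded pseudoconvex domain with almost
Lipschitz boundary, and $p\in\partial D$.

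\subsection{A characterization of strongly pseudoconvex points}

In the preprint \cite[Theorem 1.1]{Qin}, Qin proves the following converse
statement. If a bounded pseudoconvex domain has $C^{2,\alpha}$ boundary
near a point, $0<\alpha\leq1$, and its squeezing function tends to 1 along
the inner normal there, then the point is strongly pseudoconvex. Together
with Theorem \ref{thm:main}, this gives an equivalence.

\begin{cor}
If $\partial D$ is $C^{2,\alpha}$ near $p$, with $0<\alpha\leq1$, the
following are equivalent:
\begin{enumerate}
\item $p$ is strongly pseudoconvex;
\item $\lim_{z\to p}s_D(z)=1$;
\item $1-s_D=O(\delta_D^{\alpha/2})$ near $p$.
\end{enumerate}
\end{cor}

\subsection{First order expansion along the normal}

Diederich, Forn{\ae}ss and Wold \cite{DFW2} showed that
$1-s_D=o(\delta_D)$ at a $C^2$ boundary point forces $D$ to be
biholomorphic to the ball. A comparison of Kobayashi balls, like the one
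used for this purpose in \cite{NV}, gives an exact first order term.

\begin{cor}\label{cor:kappa}
Let $p$ be strongly pseudoconvex and of class $C^{3,1}$. There is a finite
number $\kappa(p)\geq0$ such that
$$s_D(p+t\nu_p)=1-\kappa(p)\,t+o(t),\qquad t\to0^+.$$
Moreover, $\kappa(p)=0$ if and only if $D$ is biholomorphic to $B^n$.
\end{cor}

\begin{proof}
If $D$ is biholomorphic to $B^n$, then $s_D\equiv1$. Otherwise $s_D<1$
everywhere \cite[Theorem 2.1]{DGZ1}, and we put $\rho=\tanh^{-1}s_D$. Let
$k_D$ be the Kobayashi distance. If the image of an embedding $f:D\to B^n$
contains the Kobayashi ball of $B^n$ with center $f(z)$ and radius $R$,
then it contains the one with center $f(w)$ and radius $R-k_D(z,w)$. Hence
$|\rho(z)-\rho(w)|\leq k_D(z,w)$.

For small $r$, the disc $\zeta\mapsto p+r(1-\zeta)\nu_p$, $|\zeta|<1$, lies
in $D$. So $\rho(p+t\nu_p)-\frac12\log\frac{2r-t}t$ is nondecreasing for
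$t\in(0,r)$. Equivalently, the positive function
$$\frac{1-s_D(p+t\nu_p)}{1+s_D(p+t\nu_p)}\cdot\frac{2r-t}{t}$$
is nonincreasing. It is bounded by Theorem \ref{thm:main}, so it has a
finite positive limit at $t=0$.
\end{proof}

\section{Further study}\label{sec:further}

\subsection{H\"older boundaries}
Does Theorem \ref{thm:main} hold when $\partial\Omega$ is H\"older of one
fixed order $\alpha<1$? The proof in \S\ref{sec:dbar} works as long as
$\alpha^{-N}<1+\frac1{2A}$. So the answer is yes for $\alpha$ close to 1,
in terms of $n$, $R$ and the size of the graph neighborhoods. The
construction for Theorem \ref{thm:example} gives no control of the modulus
of continuity, and we do not know the answer for general $\alpha$.

\subsection{The coefficient $\kappa$}
On a smoothly bounded strongly pseudoconvex domain, Corollary
\ref{cor:kappa} defines a function $\kappa$ on the boundary which vanishes
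either everywhere or nowhere. Is $\kappa$ continuous, and how is it related
to the CR invariants of the boundary?

\end{document}
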